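# Rellich's theorem for junctions of stratified media: arbitrary angles, convex excluded sets and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Humaikani, Bonnet-Ben Dhia, Fliss and Hazard proved that the Helmholtz equation has no nonzero $L^2$ solution in a planar junction of three stratified media whose branches make angles of at least $\pi/2$. They conjectured that the angle condition is unnecessary and raised the question of three-dimensional analogues. We prove a uniqueness theorem outside a general convex subset of the plane, possibly unbounded, for measurable coefficients that are constant along the normal rays. It contains their theorem and proves their conjecture. We also show that an angle condition is necessary when the excluded set is an infinite sector. Finally, we prove uniqueness for bounded junctions in every dimension and settle both of their three-dimensional configurations.

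## 1. Introduction

We study square-integrable solutions of
$$\operatorname{div}(a\nabla u)+qu=0\quad\text{in }\Omega. \tag{1}$$
The coefficients $a$ and $q$ are real, bounded and measurable, and $\operatorname{ess\,inf}a>0$. Solutions are weak solutions in $H^1_{\rm loc}(\Omega)$, and **no boundary condition is imposed**. The Helmholtz equation is the case $a=1$, $q=k^2$. In that case every $L^2$ distributional solution lies in $H^2_{\rm loc}$.

### 1.1. Known results

For constant $k>0$, there is no nonzero $L^2$ solution outside a ball (Rellich [15]) or in a cone of opening greater than $\pi$ [5]. Uniqueness is also known for locally perturbed straight waveguides [18], for straight junctions of two waveguides [6], and for interfaces satisfying geometric sign conditions [13].

For general junctions, the best results I know are the following.

* Al Humaikani, Bonnet-Ben Dhia, Fliss and Hazard [1] treat $a=1$ in a union of three half-planes, each stratified orthogonally to its boundary. The complement of $\Omega$ is a triangle or a half-strip. The layers may be rough, and the sectors between the branches may have different positive wavenumbers. The branches must make angles of at least $\pi/2$. The authors conjecture that trapped modes are absent for smaller angles too. They also leave open the analogues for unions of four or five half-spaces in $\mathbb R^3$.
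* Epstein and Mazzeo [8], and Epstein, Mazzeo, Quinn and Vasy [9], prove uniqueness theorems for waveguide networks in $\mathbb R^d$ by many-body microlocal methods. They allow arbitrary angles, and in the scalar case their results exclude trapped modes. The junction is bounded, and the coefficients are smooth and equal to fixed background values outside the junction and finitely many tubes.

### 1.2. New results in the plane

Let $C\subsetneq\mathbb R^2$ be nonempty, closed and convex. Put $\Omega=\mathbb R^2\setminus C$ and $\rho=\operatorname{dist}(\cdot,C)$. The set $\Omega$ is the disjoint union of the *normal rays* $\{p+r\nu:r>0\}$, where $p\in\partial C$ and $\nu$ is an outward unit normal at $p$. A corner emits a whole sector of such rays.

We have $\rho\in C^{1,1}_{\rm loc}(\Omega)$, and $\Delta\rho\ge0$ is the curvature of the level lines of $\rho$. It equals $0$ over a straight side of $C$ and $1/\rho$ in the sector over a corner.

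**Theorem 1.** *Suppose that $a$ and $q$ are constant on each normal ray. Suppose that $q\,\Delta\rho\ge0$ a.e. in $\Omega$, and that $q\,\Delta\rho$ is bounded below by a positive constant on some disc. Then every solution $u\in L^2(\Omega)$ of (1) is zero.*

The main theorem of [1] is a special case, with $a=1$ and $C$ a triangle or a half-strip. There the rays from a side run along the layers, and the rays from a vertex sweep a sector in which $k$ is a positive constant.

Theorem 1 allows any number of branches, rough angular dependence in the sectors, and discontinuous $a$. Over a straight side, even an infinite one, the profile of $q$ is an arbitrary bounded real function.

The next statement with $K=\{0\}$ is the conjecture of [1].

**Corollary 2 (arbitrary angles).** *Let $K\subset\mathbb R^2$ be a closed convex cone containing no line, possibly $K=\{0\}$. Let $e_1,\dots,e_n$ be distinct unit vectors with $e_j\cdot v\le0$ for all $v\in K$. For $w,R_0>0$, put*
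$$\Omega=\{\operatorname{dist}(x,K)>R_0\},\qquad B_j=\{x\cdot e_j\ge0,\ |x\cdot e_j^\perp|\le w\}.$$
*Suppose that $a,q$ depend only on $x\cdot e_j^\perp$ in $B_j\cap\Omega$. Suppose that they are constant, with $q>0$, on each component of $\Omega\setminus\bigcup_jB_j$. Then every solution $u\in L^2(\Omega)$ of (1) is zero.*

Off-centre and parallel guides are covered by taking $w$ large. There is no condition on the angles between branches. The condition on the angles between the branches and $K$ is sharp.

**Proposition 3.** *Let $\alpha,\beta\in(0,\pi)$, $\Omega=\{-\beta<\arg(x_1+ix_2)<\alpha\}$, $a=1$, and $q=k_\pm^2$ for $\pm x_2>0$. The following are equivalent:*

1. *For all $k_\pm>0$, the only $L^2$ solution of (1) is zero.*
2. *$\min(\alpha,\beta)\ge\pi/2$ and $\alpha+\beta>\pi$.*

Thus a single interface can support nonzero $L^2$ solutions in a sector of opening arbitrarily close to $3\pi/2$, in contrast with the homogeneous case [5].

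### 1.3. New results in higher dimensions

A *truncated cone about* a unit vector $\omega\in\mathbb R^d$ is a set
$$\{t\omega+y:\ y\perp\omega,\ t>T,\ |y|<\delta t\},\qquad T,\delta>0.$$
Call $q\in L^\infty(\mathbb R^d;\mathbb R)$ a *junction* if, for every unit vector $\omega$, the distribution $\omega\cdot\nabla q$ vanishes in some truncated cone about $\omega$. Call a junction *admissible* if there is no truncated cone on which it equals a nonpositive constant. Every junction that is positive outside a ball is admissible.

**Theorem 4.** *Let $d\ge1$, let $q$ be an admissible junction, and let $W\in L^\infty(\mathbb R^d;\mathbb C)$ satisfy $|x|W(x)\to0$ at infinity. If $u\in L^2(\{|x|>R\})$ solves $\Delta u+(q+W)u=0$ for $|x|>R$, then $u=0$.*

Junctions form an algebra. Directly from the definition, it contains:

* bounded functions with compact support;
* indicators of polyhedra, bounded or not;
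* layered backgrounds whose profile is constant near $+\infty$ and near $-\infty$;
* half-infinite tubes with bounded, compactly supported transverse profiles.

So Theorem 4 covers, for example, any finite network of straight rib waveguides on a layered substrate. Lemma 7 below shows that it also covers the four-half-space configuration of [1]. The five-half-space configuration has an unbounded complement and needs a separate argument.

**Theorem 5.** *Let $\Omega=\{|x_1|>\ell\}\cup\{|x_2|>\ell\}\cup\{x_3>0\}\subset\mathbb R^3$ and $q\in L^\infty(\Omega;\mathbb R)$. Suppose that $\partial_jq=0$ in $\{|x_j|>\ell\}$ for $j=1,2$, and that $\partial_3q=0$ in $\{x_3>0\}$. Suppose that the four constant values of $q$ on $\{|x_1|>\ell,\ |x_2|>\ell,\ x_3>0\}$ are positive. Then every $u\in L^2(\Omega)$ with $\Delta u+qu=0$ is zero.*

The results for $d\ge3$ concern $a=1$ only. Radiation conditions and Maxwell's equations, which are studied in [8, 9], are not considered here.

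### 1.4. Methods and quoted results

The main new ingredient is the identity (4) below, which compares a solution with its dilates along the normal rays. Its positivity forces the solution to continue analytically in the ray variable up to the imaginary axis. No spectral information about the layers is needed.

Dilation outside a set goes back to Simon [17]; see [14] for convex sets. The idea of excluding eigenvalues by rotating to the imaginary axis is due to Simon [16] and Balslev [4]. Theorem 4 adapts the many-body arguments of Froese and Herbst [10, 11]. Theorem 5 combines the analyticity strategy of [1, 18] with the method of Aguilar and Combes [2].

Besides standard elliptic and spectral theory, we use two facts.

* **Unique continuation.** A solution of (1) in a connected open set that vanishes on a nonempty open subset is zero. This holds for $a=1$ and bounded complex $q$ in every dimension [12, §17.2], and for measurable $a$ in the plane [3].
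* **The logarithmic integral.** If $F\not\equiv0$ is bounded and holomorphic in $\operatorname{Re}z>0$, its boundary values satisfy $\int\log|F(iy)|\,(1+y^2)^{-1}dy>-\infty$. This is [7, Theorem 2.2], transferred from the disc.

## 2. The dilation identity

Let $S$ be $\mathbb R$ or a circle $\mathbb R/L\mathbb Z$. Let $a,q,\kappa\in L^\infty(S;\mathbb R)$ satisfy
$$\operatorname{ess\,inf}a>0,\qquad \kappa\ge0,\qquad q\kappa\ge0.$$
On $S\times\mathbb R_+$, put $J(s,t)=1+t\kappa(s)$. Let $\mathcal H$ be the space of $v\in H^1_{\rm loc}$ with
$$\iint\big(J|\partial_tv|^2+J^{-1}|\partial_sv|^2+J|v|^2\big)\,ds\,dt<\infty .$$
For $\lambda>0$ write $v_\lambda(s,t)=v(s,\lambda t)$, so that $J_\lambda=1+\lambda t\kappa$. Define bounded Hermitian forms on $\mathcal H$ by
$$b_\lambda(v,w)=\iint\Big(\frac{aJ_\lambda}{\lambda}\,\partial_tv\,\partial_t\bar w+\frac{\lambda a}{J_\lambda}\,\partial_sv\,\partial_s\bar w-\lambda qJ_\lambda\, v\bar w\Big)ds\,dt .$$
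Dilations preserve $\mathcal H$, and a change of variable gives
$$b_\lambda(v_\lambda,w_\lambda)=b_1(v,w). \tag{2}$$

**Proposition 6.** *Let $u\in\mathcal H$ satisfy $b_1(u,\varphi)=0$ for all $\varphi\in C_c^\infty(S\times\mathbb R_+)$. If $q\kappa\ge c_0>0$ a.e. on an open interval $I$, then $u=0$ on $I\times\mathbb R_+$.*

**Proof.** Note that $q$ and $\kappa$ are both bounded below by positive constants on $I$.

*Step 1: the identity.* Since $J\ge1$, elements of $\mathcal H$ have a trace in $L^2(S)$ at $t=0$. Dilations do not change this trace.

The space $C_c^\infty(S\times\mathbb R_+)$ is dense among the elements with zero trace. Indeed, cutting off at scale $R$ in $t$, and also in $s$ if $S=\mathbb R$, converges to the identity strongly on $\mathcal H$ as $R\to\infty$. On bounded sets the norm of $\mathcal H$ is equivalent to the $H^1$ norm.

Put $c=b_1(u,u)\in\mathbb R$. It follows that $b_1(u,u_\lambda)=c$ for all $\lambda>0$. By (2) and Hermitian symmetry,
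$$b_\lambda(u_\lambda,u)=b_1(u,u_{1/\lambda})=c,\qquad b_1(u_\lambda,u)=c .$$
Put $P=\partial_tu$ and $Q=J^{-1}\partial_su$, so that
$$\partial_tu_\lambda=\lambda P_\lambda,\qquad \partial_su_\lambda=J_\lambda Q_\lambda. \tag{3}$$
The two equalities become
$$c=\iint\big(aJ_\lambda P_\lambda\bar P+\lambda aJQ_\lambda\bar Q-\lambda qJ_\lambda u_\lambda\bar u\big),$$
$$c=\iint\big(\lambda aJP_\lambda\bar P+aJ_\lambda Q_\lambda\bar Q-qJu_\lambda\bar u\big).$$
Subtract $\lambda$ times the second from the first, and use
$$J-J_\lambda=(1-\lambda)t\kappa,\qquad J_\lambda-\lambda^2J=(1-\lambda)(1+\lambda+\lambda t\kappa).$$
Dividing by $1-\lambda$ gives
$$\boxed{\,c=(1+\lambda)\iint aP_\lambda\bar P\,ds\,dt+\lambda\iint t\kappa\,\big(aP_\lambda\bar P+aQ_\lambda\bar Q+q\,u_\lambda\bar u\big)\,ds\,dt\,} \tag{4}$$
By continuity this also holds at $\lambda=1$.

*Step 2: positivity gives analyticity.* With $\lambda=e^y$, identity (4) reads
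$$c=2\cosh(y/2)f(y)+g(y).$$
Here $f(y)=\iint a\,\lambda^{1/2}P_\lambda\bar P$, and $g(y)$ is the last term of (4).

The maps $w\mapsto\lambda^{1/2}w_\lambda$ form a unitary group on $L^2(a\,ds\,dt)$. Hence $f(y)=\int e^{iy\xi}d\sigma(\xi)$ for a finite positive measure $\sigma$.

The Mellin transform $\tilde w(\xi)=(2\pi)^{-1/2}\int_0^\infty w(t)t^{-i\xi}dt$ is unitary from $L^2(\mathbb R_+,t\,dt)$ onto $L^2(\mathbb R)$. It sends $\lambda w_\lambda$ to $\lambda^{i\xi}\tilde w$. Therefore $g(y)=\int e^{iy\xi}m(\xi)\,d\xi$, where
$$m(\xi)=\int_{\{\kappa>0\}}\kappa\,\big(a|\tilde P|^2+a|\tilde Q|^2+q|\tilde u|^2\big)(s,\xi)\,ds\ \ge0 .$$
The function $m$ is integrable, because $t\kappa\le J$ and $u\in\mathcal H$.

Divide the identity by $\cosh(y/2)$, and use $1/\cosh(y/2)=\int e^{iy\xi}\,d\xi/\cosh(\pi\xi)$. Uniqueness of Fourier transforms and $\sigma\ge0$ give
$$\int\frac{m(\xi)\,d\xi}{\cosh\pi(\eta-\xi)}\le\frac{c}{\cosh\pi\eta}.$$
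Both sides are continuous, so this holds for every $\eta\in\mathbb R$. Multiply by $\cosh\pi\eta$ and let $\eta\to\pm\infty$. Fatou's lemma gives
$$\int e^{\pm\pi\xi}m(\xi)\,d\xi\le c. \tag{5}$$

Let $\mathcal K=L^2(I\times\mathbb R_+,t\,ds\,dt)$, and let $w$ be the restriction of $u$, $P$ or $Q$ to $I\times\mathbb R_+$. By (5), $e^{\pi|\xi|/2}\tilde w\in L^2(I\times\mathbb R)$. For $\operatorname{Re}z\ge0$, $z\ne0$, we can therefore define $w_z\in\mathcal K$ by
$$\widetilde{zw_z}=z^{i\xi}\tilde w .$$
The map $z\mapsto zw_z$ is bounded and continuous, and it is holomorphic for $\operatorname{Re}z>0$. For $z>0$ the definition agrees with the earlier one. Moreover $(w_z)_\lambda=w_{\lambda z}$ for $\lambda>0$.

*Step 3: decay on the imaginary axis.* For $z>0$ and $\varphi\in C_c^\infty(I\times\mathbb R_+)$, (2) and (3) give
$$\iint\big(aJ_zP_z\,\partial_t\bar\varphi+zaQ_z\,\partial_s\bar\varphi-zqJ_zu_z\bar\varphi\big)=0,\qquad J_z=1+zt\kappa.$$
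By the identity theorem and continuity, this equation and the distributional identities (3) persist at $z=i$. Put $V=u_i$ and $N=-iJ_i=t\kappa-i$. We obtain
$$\iint\big(aN\,\partial_tV\,\partial_t\bar\varphi+aN^{-1}\partial_sV\,\partial_s\bar\varphi+qNV\bar\varphi\big)=0. \tag{6}$$
Write $Dv=(\partial_tv,|N|^{-1}\partial_sv)$. Then $V\in\mathcal K$, and $|DV|=(|P_i|^2+|Q_i|^2)^{1/2}\in\mathcal K$.

Choose $T$ with $T\kappa\ge1$ on $I$. For $s\in I$ and $t\ge T$, the quantities $\operatorname{Re}N$, $|N|$ and $t$ are comparable. Fix an open interval $I'\Subset I$ and $0\le\chi\in C_c^\infty(I)$ with $\chi=1$ on $I'$. Put
$$\zeta=\exp\big(\delta\min\{n,\ \chi(s)(t-T)_+\}\big)-1 .$$
This weight is bounded, and $|D\zeta|\le C\delta(\zeta+1)$ with $C$ independent of $n$ and $\delta$.

By approximation we may take $\varphi=\zeta^2V$ in (6). The real part gives
$$\iint\operatorname{Re}N\;\zeta^2\big(a|DV|^2+q|V|^2\big)\le2\iint a|N|\,\zeta\,|D\zeta|\,|V|\,|DV| .$$
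By Cauchy–Schwarz and the lower bound for $q$ on $I$,
$$\|\zeta V\|_{\mathcal K}\le C\|VD\zeta\|_{\mathcal K}\le C\delta\big(\|\zeta V\|_{\mathcal K}+\|V\|_{\mathcal K}\big).$$
Fix $\delta>0$ small and let $n\to\infty$. This yields
$$\iint_{I'\times\mathbb R_+}e^{2\delta t}|V|^2\,t\,ds\,dt<\infty. \tag{7}$$

*Step 4: conclusion.* Let $\varphi\in C_c^\infty(I'\times(t_0,\infty))$ with $t_0>0$, and put $F(z)=\langle zu_z,\varphi\rangle_{\mathcal K}$. This function is bounded and holomorphic in the right half-plane, and continuous up to the imaginary axis away from $0$. For $\lambda>0$, (7) gives
$$|F(i\lambda)|=|\langle\lambda V_\lambda,\varphi\rangle_{\mathcal K}|\le\|\varphi\|_{\mathcal K}\,\|\mathbf 1_{I'\times(\lambda t_0,\infty)}V\|_{\mathcal K}\le Ce^{-\delta t_0\lambda}.$$
The logarithmic integral of $F$ is therefore $-\infty$, so $F\equiv0$. In particular $\langle u,\varphi\rangle_{\mathcal K}=F(1)=0$. Since $I'$ and $\varphi$ are arbitrary, the proposition follows. ∎

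## 3. Proofs of the planar results

**Proof of Theorem 1.** If $C$ contained a line, we would have $\Delta\rho=0$, contrary to the hypothesis. So $C$ contains no line. Hence $\Omega$ is connected, and $\Gamma=\{\rho=1\}$ is a connected convex curve of class $C^{1,1}$.

Let $\gamma:S\to\Gamma$ be an arclength parametrization, and put $\nu=(\nabla\rho)\circ\gamma$. Then $\nu'=\kappa\gamma'$ with $0\le\kappa\le1$. The map
$$\Phi(s,t)=\gamma(s)+t\nu(s)$$
is a locally bi-Lipschitz bijection of $S\times(-1,\infty)$ onto $\Omega$. Its inverse is given by $t=\rho(x)-1$ and $\gamma(s)=x-t\nabla\rho(x)$. Almost everywhere,
$$\partial_s\Phi=J\gamma',\qquad\partial_t\Phi=\nu,\qquad(\Delta\rho)\circ\Phi=\kappa/J.$$
In these coordinates the hypotheses say that $a,q$ depend only on $s$, that $q\kappa\ge0$, and that $q\kappa\ge c_0>0$ on some interval $I$.

Since $u\in L^2(\Omega)$, Caccioppoli's inequality gives $\nabla u\in L^2(\{\rho>1\})$. Thus $u\circ\Phi\in\mathcal H$, and (1) becomes $b_1(u\circ\Phi,\varphi)=0$. By Proposition 6, $u$ vanishes on the open set $\Phi(I\times\mathbb R_+)$. Unique continuation finishes the proof. ∎

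**Proof of Corollary 2.** Take $R$ large, put $h=\sqrt{R^2-w^2}$, and let
$$C=\{x:\ \operatorname{dist}(x,K)\le R,\ \ x\cdot e_j\le h\text{ for all }j\}.$$
This set is closed and convex. It contains $\mathbb R^2\setminus\Omega$, because $x\cdot e_j\le\operatorname{dist}(x,K)$.

The rectangle $B_j\cap\{x\cdot e_j\le h\}$ lies in $C$. Indeed, its points satisfy $|x|\le R$, and for $i\neq j$ and large $R$ they satisfy $x\cdot e_i\le h(e_i\cdot e_j)_++w\le h$.

Hence $B_j\setminus C$ is a union of normal rays of direction $e_j$, and $\Delta\rho=0$ there. Distinct normal rays are disjoint, so every other normal ray lies in a single component of $\Omega\setminus\bigcup B_j$. Thus $a,q$ are constant on normal rays, and $q\Delta\rho\ge0$.

The polar cone of $K$ has nonempty interior. Choose in this interior a unit vector $e$ different from all the $e_j$. For large $R$ we have $\rho(x)=|x|-R$ near $2Re$. There $q\Delta\rho=q/|x|$ is bounded below by a positive constant. Theorem 1 gives $u=0$ outside $C$, and unique continuation gives $u=0$ in $\Omega$. ∎

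**Remark.** For $K=\{0\}$, the proof only needs $q\ge0$ in the sectors and $q>0$ in one of them. In addition, one sector of opening at least $\pi/2$ may carry a negative constant, as observed in [1] for the configurations considered there.

To see this, remove the part of $\Gamma$ crossing that sector, and prolong the two adjacent straight pieces to half-lines. The added normal rays sweep two quadrants contained in that sector, and on them $\kappa=0$. The new map $\Phi$ is at most two-to-one on $\{t>0\}$. So $u\circ\Phi\in\mathcal H$, and Proposition 6 applies with $S=\mathbb R$.

**Proof of Proposition 3.** Suppose that condition 2 holds. Then $C=\mathbb R^2\setminus\Omega$ is a convex sector with a corner, and the interface is one of its normal rays. So Theorem 1 applies.

If $\alpha=\beta=\pi/2$, take $k_\pm=1$ and $u=\int_2^3e^{i\xi x_2-\sqrt{\xi^2-1}\,x_1}d\xi$. This is a nonzero $L^2$ solution.

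By symmetry it remains to treat $\alpha<\pi/2$. Take $k_-=1$ and $\xi=2+i\varepsilon$, and let $\mu=\sqrt{\xi^2-1}$ and $\eta=\sqrt{k_+^2-\xi^2}$ be the principal roots. Put
$$u=\begin{cases}e^{i\xi x_1+\mu x_2},&x_2\le0,\\ e^{i\xi x_1}\big(\cos\eta x_2+\mu\eta^{-1}\sin\eta x_2\big),&x_2\ge0.\end{cases}$$
This function is $C^1$ and solves the equation.

For $x_2\le0$ we have $|u|=\exp(-\varepsilon x_1+x_2\operatorname{Re}\mu)$. Since $\mu\to\sqrt3$ as $\varepsilon\to0$, we can fix $\varepsilon>0$ so that this exponent is negative on both edges of the lower sector.

For $x_2\ge0$ we have $|u|\le C\exp(-\varepsilon x_1+|\operatorname{Im}\eta|\,x_2)$. Since $\operatorname{Im}\eta\to0$ as $k_+\to\infty$, we can fix $k_+$ with $|\operatorname{Im}\eta|\tan\alpha<\varepsilon$. This exponent is then negative on both edges of the upper sector.

Both sectors have opening less than $\pi$, so $u$ decays exponentially throughout $\Omega$. ∎

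## 4. Bounded junctions in every dimension

### 4.1. Geometry

We use an elementary observation. Let $\Pi$ be an orthogonal projection, and suppose that $\Pi\omega'$ is a positive multiple of the unit vector $\eta$. Then the image under $\Pi$ of a truncated cone about $\omega'$ contains a truncated cone about $\eta$. Likewise, the preimage of a truncated cone about $\eta$ contains one about $\omega'$.

**Lemma 7.** *Let $\Omega_j=\{x\cdot n_j>c_j\}$ be finitely many half-spaces such that every unit vector has positive scalar product with some $n_j$. If $q\in L^\infty(\mathbb R^d;\mathbb R)$ and $n_j\cdot\nabla q=0$ in $\Omega_j$ for every $j$, then $q$ is a junction.*

This applies to the four half-spaces whose union is the complement of a tetrahedron.

**Proof.** The case $d=1$ is clear, and we use induction on $d$. Given $\omega$, choose $j$ with $\omega\cdot n_j>0$. In $\Omega_j$ we have $q=p\circ\Pi$, where $\Pi$ projects onto $n_j^\perp$.

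If $\Pi n_i\ne0$, then $\Pi n_i\cdot\nabla p=0$ on $\Pi(\Omega_i\cap\Omega_j)$. This set contains a half-space with inward normal $\Pi n_i$. So $p$ satisfies the hypothesis in dimension $d-1$ and is a junction. Hence $\omega\cdot\nabla q=(\Pi\omega\cdot\nabla p)\circ\Pi$ vanishes in a truncated cone about $\omega$. ∎

Let $q$ be an admissible junction. For each $\omega$ there are a truncated cone $U_\omega$ about $\omega$ and a function $q_\omega\in L^\infty(\omega^\perp)$ such that $q(t\omega+y)=q_\omega(y)$ in $U_\omega$. In dimension $0$, we define an admissible junction to be a positive number.

**Lemma 8.** *Each $q_\omega$ is an admissible junction on $\omega^\perp$.*

**Proof.** This is clear for $d=1$. Otherwise let $\eta\perp\omega$ be a unit vector, and let $\omega'$ be the direction of $\omega+\varepsilon\eta$ for a small $\varepsilon>0$. Some truncated cone about $\omega'$ lies in $U_\omega\cap U_{\omega'}$. There $\omega\cdot\nabla q=\omega'\cdot\nabla q=0$, so $\eta\cdot\nabla q=0$. By the observation above, $\eta\cdot\nabla q_\omega=0$ in a truncated cone about $\eta$.

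If $q_\omega$ is constant on a truncated cone about $\eta$, then $q$ equals the same constant on a truncated cone about $\omega'$. So this constant is positive. ∎

By compactness of the sphere, we can fix directions $\omega_1,\dots,\omega_N$ and smooth real functions $\chi_0,\dots,\chi_N$ with $\sum\chi_j^2=1$, as follows. The function $\chi_0$ has compact support. For $j\ge1$, $\chi_j$ is supported in $U_{\omega_j}$ and is homogeneous of degree zero outside a ball.

### 4.2. The commutator form

Put $H=H_q=-\Delta-q$ on $H^2(\mathbb R^d)$, and $\Lambda=x\cdot\nabla+d/2$. Unmarked norms are $L^2$ norms. For $v\in C_c^\infty$ define
$$\mathcal V_q(v)=-\int q\operatorname{div}(x|v|^2),\qquad \mathcal C_q(v)=2\|\nabla v\|^2+\mathcal V_q(v).$$
In dimension $0$ both forms are zero.

We have $\mathcal V_q(v)=\sum_j\mathcal V_q(\chi_jv)$. If $v$ is supported in $U_\omega$, then $\int\partial_t(t|v|^2)\,dt=0$ gives
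$$\mathcal V_q(v)=\int_{\mathbb R}\mathcal V_{q_\omega}\big(v(t\omega+\cdot)\big)\,dt. \tag{8}$$
Induction on $d$ now gives $|\mathcal V_q(v)|\le C\|v\|\,\|v\|_{H^1}$. So both forms extend continuously to $H^1$, and
$$\mathcal C_q(v)\ge\|\nabla v\|^2-C\|v\|^2. \tag{9}$$
For compactly supported $v\in H^2$, integration by parts gives
$$2\operatorname{Re}\langle Hv,\Lambda v\rangle=\mathcal C_q(v). \tag{10}$$

Let $\theta_n(x)=\theta(x/n)$, where $\theta\in C_c^\infty(\{|x|<2\})$ is real and equals $1$ on the unit ball. Suppose $v\in H^2$ and $Hv=Ev$ with $E$ real. Then $(H-E)(\theta_nv)$ is supported in $\{n\le|x|\le2n\}$ and is bounded by $Cn^{-1}(|v|+|\nabla v|)$. On that annulus, $|\Lambda(\theta_nv)|\le Cn(|v|+|\nabla v|)$. Since $\Lambda$ is antisymmetric, (10) yields the virial identity
$$\mathcal C_q(v)=0\quad\text{whenever } Hv=Ev. \tag{11}$$

### 4.3. Proof of Theorem 4

Consider the following property of a pair $(E,\gamma)$: there is $M\geq0$ such that
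$$\mathcal C_q(v)+M\|(H-E)v\|^2\ge\gamma\|v\|^2\qquad\text{for all }v\in H^2. \tag{12}$$
Together with the theorem, we prove by induction on $d$ that every admissible junction satisfies (12) in two cases:

* **(a)** for every $E\in\mathbb R$ and every $\gamma<0$;
* **(b)** for every $E\ge0$ and some $\gamma>0$ depending on $E$.

This is clear for $d=0$, where $H$ is a negative number. Let $d\ge1$, and assume it in dimension $d-1$.

*Step 1: the estimate at infinity.* We claim that, in cases (a) and (b), every sequence $v_n\in H^2$ satisfies
$$v_n\rightharpoonup0\text{ in }L^2,\quad\|(H-E)v_n\|\to0\quad\Longrightarrow\quad\liminf_n\big(\mathcal C_q(v_n)-\gamma\|v_n\|^2\big)\ge0. \tag{13}$$

Fix $\omega$ and $E$. For $\xi\in\mathbb R$, consider the inequality
$$\mathcal C_{q_\omega}(w)+2\xi^2\|w\|^2+M\|(H_{q_\omega}+\xi^2-E)w\|^2\ge\gamma\|w\|^2,\qquad w\in H^2(\omega^\perp). \tag{14}$$
It has the following properties.

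* For large $|\xi|$ it holds with $\gamma=1$ and $M=0$, by (9).
* At a fixed $\xi\ne0$ it holds with $\gamma=\xi^2$, by case (a) of the induction hypothesis.
* At $\xi=0$ it holds with any $\gamma<0$, and with some $\gamma>0$ if $E\ge0$.
* If it holds at $\xi_0$ with $(M,\gamma)$, then for each $\varepsilon>0$ it holds near $\xi_0$ with $(2M,\gamma-\varepsilon)$.

By compactness, (14) holds in cases (a) and (b) with constants independent of $\xi$. Take the Fourier transform in the direction $\omega=\omega_j$ and use (8). This proves (12) for all functions $\chi_jv$ with $v\in H^2$ and $j\ge1$. We use the same $M$ and $\gamma$ for all $j$.

A sequence as in (13) is bounded in $H^2$ and tends to zero in $H^1_{\rm loc}$. The derivatives of the $\chi_j$ tend to zero at infinity. Therefore $(H-E)(\chi_jv_n)\to0$, and
$$\mathcal C_q(v_n)-\gamma\|v_n\|^2=\sum_{j\ge1}\big(\mathcal C_q(\chi_jv_n)-\gamma\|\chi_jv_n\|^2\big)+o(1).$$
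This proves (13).

*Step 2: weighted estimates.* Let $u$ be as in the theorem, and put $r=|x|$. Cutting off $u$ gives $\psi\in H^2(\mathbb R^d)$ that vanishes for $r\le1$ and equals $u$ for $r\ge R_1$. It satisfies $H\psi=W\psi+f$, where $f\in L^2$ is supported in $\{r\le R_1\}$.

Let $\tau\ge0$ be such that $e^{\tau r}\psi\in L^2$. For $\delta\ge0$ and $\varepsilon>0$, put
$$F(r)=\tau r+\frac{\delta r}{1+\varepsilon r},\qquad g=\frac{F'}r,\qquad v=e^F\psi .$$
Then $\tau\le F'\le\tau+\delta$, $r|F''|\le2\delta$ and $r^2|F'''|\le6\delta$. Local elliptic estimates give $v\in H^2$, and
$$Hv-F'^2v+2g\Lambda v+rg'v=h,\qquad h:=Wv+e^Ff. \tag{15}$$
Note that $rh\in L^2$. The operator $2g\Lambda+rg'=2\nabla F\cdot\nabla+\Delta F$ is antisymmetric. So pairing (15) with $v$ gives
$$\|\nabla v\|^2=\int(q+F'^2)|v|^2+\operatorname{Re}\langle h,v\rangle. \tag{16}$$

Next, write the equation for $\theta_nv$, pair it with $2\Lambda(\theta_nv)$, and take real parts. Use (10) and the identity $2\operatorname{Re}\langle mw,\Lambda w\rangle=-\int rm'|w|^2$, valid for real radial $m$. The cutoff errors tend to zero as in the proof of (11). By Fatou's lemma,
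$$\mathcal C_q(v)+4\|g^{1/2}\Lambda v\|^2\le\int\big(r(rg')'-2rF'F''\big)|v|^2+2\int|h|\,|\Lambda v| .$$
Since $r(rg')'=rF'''-F''+F'/r$, we obtain
$$\mathcal C_q(v)+4\|g^{1/2}\Lambda v\|^2\le\int\Big(\frac{\tau+9\delta}r+4\delta(\tau+\delta)\Big)|v|^2+C\|rh\|\,\|v\|_{H^1}, \tag{17}$$
where $C$ depends only on $d$.

*Step 3: $\psi$ decays faster than every exponential.* Suppose that $\tau_*=\sup\{\tau\ge0:e^{\tau r}\psi\in L^2\}$ is finite. Take $\tau_n=(\tau_*-1/n)_+$ and $\delta_n=2/n$. Since $\tau_n+\delta_n>\tau_*$, monotone convergence lets us choose $\varepsilon_n$ so that the corresponding weight satisfies $\|e^{F_n}\psi\|\ge n$.

Let $v_n$ and $h_n$ be the corresponding $v$ and $h$, divided by $\|e^{F_n}\psi\|$. Then $\|v_n\|=1$ and $v_n\to0$ in $H^1_{\rm loc}$. Since $rW\to0$ at infinity, $\|rh_n\|\to0$. By (16), $v_n$ is bounded in $H^1$. So (17) gives
$$\mathcal C_q(v_n)+4\|g_n^{1/2}\Lambda v_n\|^2\le o(1). \tag{18}$$

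By (9), $\|g_n^{1/2}\Lambda v_n\|$ is bounded. As $0\le g_n\le C/r$ and $v_n\to0$ in $H^1_{\rm loc}$, it follows that $\|g_n\Lambda v_n\|\to0$. Also $|rg_n'|\le C/r$, and $F_n'\to\tau_*$ uniformly. Thus (15) gives $\|(H-\tau_*^2)v_n\|\to0$.

Case (b) of (13) now yields $\liminf\mathcal C_q(v_n)>0$, which contradicts (18). Hence $\tau_*=\infty$.

*Step 4: $u=0$.* Suppose that $\psi\not\equiv0$ on $\{r>R_1\}$. Then $\|e^{\tau r}\psi\|\ge c\,e^{\tau R_1}$ for some $c>0$. Take $\delta=0$ and normalize $v$, so that $\|rh\|$ is bounded independently of $\tau$. By (16), and by (17) together with (9),
$$\tau^2-C\le\|\nabla v\|^2\le\tau+C+C\|\nabla v\| .$$
This is impossible for large $\tau$. So $u=0$ for $r>R_1$, and unique continuation proves the theorem in dimension $d$.

*Step 5: closing the induction.* In case (a), given $\gamma<0$, choose $\gamma'\in(\gamma,0)$. In case (b), take $\gamma'>0$ for which (13) holds, and put $\gamma=\gamma'/2$.

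Suppose that (12) fails. Then there are unit vectors $v_n$ with $\mathcal C_q(v_n)+n\|(H-E)v_n\|^2<\gamma$. By (9), $(H-E)v_n\to0$. Along a subsequence, $v_n\rightharpoonup v$ in $H^2$, and $Hv=Ev$. By (11),
$$\mathcal C_q(v_n)=\mathcal C_q(v_n-v)+o(1).$$
Applying (13) with $\gamma'$ to $v_n-v$ gives $\gamma\ge\gamma'(1-\|v\|^2)$.

In case (a) the right-hand side is at least $\gamma'$, a contradiction. In case (b), $q+E$ is admissible, so the theorem in dimension $d$ and unique continuation give $v=0$. This is again a contradiction. ∎

## 5. Five half-spaces: proof of Theorem 5

*Step 1: half-space representation.* Let $A$ be self-adjoint on a separable Hilbert space $X$, and let $U\in L^2(\mathbb R_+;X)$ solve $U''=AU$ weakly. In a spectral representation of $A$, almost every component of $U$ is an $L^2(\mathbb R_+)$ solution of $y''=Ey$. It vanishes if $E\le0$, and it is a multiple of $e^{-t\sqrt E}$ if $E>0$. Hence
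$$U(t)=A^{1/4}e^{-t\sqrt A}w\quad\text{for some } w\in\operatorname{Ran}\mathbf 1_{(0,\infty)}(A). \tag{19}$$
In particular, $\lambda\mapsto U(\lambda\,\cdot)\in L^2(\mathbb R_+;X)$ extends holomorphically to $\operatorname{Re}\lambda>0$. This is an abstract form of the representation in [1]. It applies to $u$ in each of the five half-spaces.

Write $q=p(x_1,x_2)$ for $x_3>0$. From now on, $A=-\Delta-p$ on $L^2(\mathbb R^2)$. This operator has no positive eigenvalue, by Theorem 1 with $C=[-\ell,\ell]^2$ and unique continuation.

Fix $\chi\in C_c^\infty(\mathbb R_+)$ and put $\phi=\int u(\cdot,x_3)\chi(x_3)\,dx_3\in L^2(\mathbb R^2)$. By (19), the spectral measure $\mu$ of $\phi$ for $A$ is carried by $(0,\infty)$. We will show that $\mu=0$.

*Step 2: complex dilation.* For $\lambda>0$, let $T_\lambda:\mathbb R\to\mathbb R$ be the continuous map that is the identity on $[-\ell,\ell]$ and has slope $\lambda$ outside. For a number $z$ and $j=1,2$, put $z_j(x)=z$ if $|x_j|>\ell$, and $z_j(x)=1$ otherwise.

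Composition with $T_\lambda$ in the variable $x_j$, multiplied by $\lambda_j^{1/2}$, defines a unitary group $e^{iyG_j}$ on $L^2(\mathbb R^2)$, where $\lambda=e^y$. The two groups commute.

By Step 1 in the half-spaces $\pm x_j>\ell$, the map $y\mapsto e^{iyG_j}\phi$ extends holomorphically to $|\operatorname{Im}y|<\pi/2$. So $\phi\in\operatorname{Dom}e^{|G_j|}$ for $j=1,2$. Cauchy–Schwarz for the joint spectral measure gives $\phi\in\operatorname{Dom}e^{|G_1+G_2|/2}$. Thus $\phi_\lambda(x)=\phi(T_\lambda x_1,T_\lambda x_2)$ extends to a holomorphic $L^2$-valued function $\phi_z$ near $z=1$.

Define $B(z,E):H^1(\mathbb R^2)\to H^{-1}(\mathbb R^2)$ by
$$\langle B(z,E)v,w\rangle=\int\Big(\frac{z_2}{z_1}\partial_1v\,\partial_1\bar w+\frac{z_1}{z_2}\partial_2v\,\partial_2\bar w-z_1z_2(p+E)v\bar w\Big).$$
The function $p$ is invariant under the dilations. So for $z>0$ and $\operatorname{Im}E>0$, a change of variables gives
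$$m(E):=\langle(A-E)^{-1}\phi,\phi\rangle=\int z_1z_2\,\big[B(z,E)^{-1}(z_1z_2\phi_z)\big]\,\overline{\phi_{\bar z}} . \tag{20}$$
Since $B(1,i)$ is invertible, (20) persists by analyticity for complex $(z,E)$ near $(1,i)$. Fix such a $z=e^{i\vartheta}$, with $0<\vartheta<\pi/4$.

*Step 3: $B=B(z,E)$ is Fredholm when $\operatorname{Re}E\ge0$ and $\operatorname{Im}E\ge0$.* Let $v_n\rightharpoonup0$ in $H^1$ and $Bv_n\to0$ in $H^{-1}$. We show that $v_n\to0$ in $H^1$.

The integrand of $-\operatorname{Im}\big(z^{-1}\langle Bv,v\rangle\big)$ is bounded below by:

* $-C|v|^2$ in the central square;
* $\sin(2\vartheta)|\partial_jv|^2$ in the half-strips where only $|x_j|$ exceeds $\ell$;
* $\sin\vartheta\,(|\nabla v|^2+p|v|^2)$ in the four corner quadrants.

Since $v_n\to0$ in $L^2_{\rm loc}$, it follows that $v_n\to0$ in $H^1$ of the quadrants, and $\partial_jv_n\to0$ in $L^2(\{|x_j|>\ell\})$.

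For integers $k\ge0$, let $Y_k=(\ell+k,\ell+k+1)\times(-\ell,\ell+1)$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that
$$\|v\|^2_{L^2(Y_k)}\le\varepsilon\|v\|^2_{H^1(Y_k)}+C_\varepsilon\Big(\|\partial_1v\|^2_{L^2(Y_k)}+\|v\|^2_{L^2(Y_k\cap\{x_2>\ell\})}+\|Bv\|^2_{H^{-1}(Y_k)}\Big).$$
Otherwise, compactness of $H^1(Y_k)\subset L^2(Y_k)$ would produce a nonzero function $v(x_2)$ that vanishes for $x_2>\ell$ and solves $-(z_2^{-1}v')'=z_2(p+E)v$. This contradicts uniqueness for ordinary differential equations. By translation invariance, $C_\varepsilon$ does not depend on $k$.

Sum over $k$, using $\sum_k\|f\|^2_{H^{-1}(Y_k)}\le\|f\|^2_{H^{-1}(\mathbb R^2)}$. Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $v_n\to0$ in $L^2$ of this half-strip. The other three half-strips are treated in the same way, so $v_n\to0$ in $L^2(\mathbb R^2)$. Finally,
$$\operatorname{Re}\langle Bv,v\rangle\ge\cos\vartheta\,\|\nabla v\|^2-C\|v\|^2$$
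gives $v_n\to0$ in $H^1$.

Hence $B(z,E)$ has finite-dimensional kernel and closed range. The index of such operators is locally constant, and it is zero at $E=i$. This proves the claim.

*Step 4: conclusion.* By the analytic Fredholm theorem, $B(z,E)^{-1}$ is meromorphic in $E$ on a connected neighbourhood of the closed first quadrant. By (20), $m$ continues meromorphically from the upper half-plane across an interval $(-\eta,\infty)$, with $\eta>0$. Call the continuation $m_+$.

By Stieltjes inversion, away from a discrete set of poles, $\mu$ has on this interval the density
$$\frac1{2\pi i}\Big(m_+(E)-\overline{m_+(\bar E)}\Big).$$
This function is meromorphic near $(-\eta,\infty)$ and vanishes on $(-\eta,0)$, so it vanishes identically. Thus $\mu$ is carried by a discrete subset of $(0,\infty)$. Since $A$ has no positive eigenvalue, $\mu=0$, and so $\phi=0$.

As $\chi$ was arbitrary, $u=0$ for $x_3>0$. Unique continuation gives $u=0$ in $\Omega$. ∎
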